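# Finite-Sample Confidence Cones for Sample Eigen-Directions in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In high dimensions a sample eigenvector lies on a cone around its population counterpart, at an angle that depends on unknown population eigenvalues. We show that the angle can be bounded from the sample eigenvalues alone, with guaranteed coverage for every sample size, dimension and Gaussian covariance matrix. The bounds apply to single eigenvectors and to groups of indistinguishable eigenvalues. They are asymptotically sharp whenever the sample eigenvector is consistent, and also in the critical regime where the cone has a nonzero limiting angle. The main step is a monotonicity theorem for the Wishart distribution: the ratios of consecutive sample eigenvalues are jointly stochastically increasing in the corresponding population ratios. This theorem also identifies the least favorable distribution for the classical tests of equality of eigenvalues, in any dimension and with an arbitrary nuisance spectrum.

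## 1. Introduction

Principal Component Analysis (PCA) is useful to the extent that sample eigenvectors point in the population directions. Shen, Shen, Zhu and Marron (2013) [22] studied Gaussian spike models with sample size $n$, dimension $d$ and $d/(n\lambda_j)\to c_j$. They showed that the $j$th sample eigenvector approaches a cone around the population eigenvector, with $\tan^2\theta_j=c_j$. Paul (2007) [20] had found the corresponding angle when $d$ is proportional to $n$.

A data analyst knows neither $c_j$ nor whether a spike model holds, and needs a bound on the angle that can be computed from the sample. Such bounds are a main ingredient of data integration methods such as DIVAS [21], where they are estimated by resampling. Existing guarantees require conditions on the unknown spectrum:

- Anderson (1963) [2] took $d$ fixed. Paindaveine et al. (2020) [19] treated nearly tied eigenvalues, also for fixed $d$.
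- The Gaussian and bootstrap approximations in [12, 10, 17] require an effective or relative rank that is small compared with $n$. The bootstrap can fail in high dimensions [8].
- The limit laws in [3, 9] assume a spike model with separated spikes.
- Mallows (1961) [14] gave an exact test, for $n>d$, that a given vector is *some* eigenvector. It does not say which one.

The aim of this paper is to remove all conditions on the spectrum and the dimension.

Firstly, we prove that increasing any ratio $\lambda_k/\lambda_{k+1}$ makes all the sample ratios $\hat\lambda_i/\hat\lambda_{i+1}$ jointly stochastically larger (Theorem 3.1). The closest earlier result that we know is due to Carter and Srivastava (1977) [6], who proved this monotonicity for one statistic, the likelihood ratio for sphericity. A consequence of the theorem is that the remaining eigenvalues, however many there are, can only compress the sample eigenvalues of a tied group.

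Secondly, we use this fact to construct upper and lower confidence bounds for the cone angle that are valid for all $n$, $d$ and $\Sigma$ (Theorem 3.2), and we show that they are asymptotically sharp (Theorem 4.1). To our knowledge, no earlier confidence cone has both properties.

Two examples illustrate the results.

**Example 1.1** (A gap in the scree plot). For every $d$ and every value of the other eigenvalues,
$$
\left(\frac{2\sqrt{\hat\lambda_k\hat\lambda_{k+1}}}{\hat\lambda_k+\hat\lambda_{k+1}}\right)^{n-k},\qquad k<n\wedge d, \tag{1.1}
$$
is a valid p-value for the hypothesis $\lambda_k=\lambda_{k+1}$. With $n=100$, a ratio $\hat\lambda_1/\hat\lambda_2$ above $1.64$ rejects at level 5%, whether $d=2$ or $d=10^6$. This is an exact form, valid in any dimension, of the rule of thumb of North et al. (1982) [18], which compares relative gaps with $n^{-1/2}$.

**Example 1.2** (The cone angle). Anderson's approximation to the law of $\tan^2\theta_j$ is
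$$
\frac1n\sum_{i\ne j}\frac{\hat\lambda_i\hat\lambda_j}{(\hat\lambda_j-\hat\lambda_i)^2}\,g_i^2,\qquad g_i\ \text{i.i.d. } N(0,1).
$$
When the gaps around $\hat\lambda_j$ are much larger than $n^{-1/2}$, our bounds are asymptotically the quantiles of this variable with the factor $1/n$ replaced by the reciprocal of $\sum_{i\le n,\,i\neq j}\hat\lambda_j/(\hat\lambda_j-\hat\lambda_i)$. For fixed $d$ this gives Anderson's cone. In the model of [22] both bounds converge to $c_j$. The procedure does not need to be told which regime applies.

Section 2 gives the notation. Section 3 states the finite-sample results, which cover in particular the High Dimension, Low Sample Size (HDLSS) setting. Section 4 treats growing sample sizes, and Section 5 contains the proofs.

## 2. Assumptions and Notation

**Assumption 2.1.** $X_1,\dots,X_n$ are i.i.d. $N(0,\Sigma)$, where $\Sigma$ is a positive definite $d\times d$ matrix.

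This is the only assumption on the data. If the mean is unknown, center the sample and replace $n$ by $n-1$.

Let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $\Sigma$, with any fixed choice of orthonormal eigenvectors $u_1,\dots,u_d$. Put $X=[X_1,\dots,X_n]$, and let $(\hat\lambda_i,\hat u_i)$ be the ordered eigenpairs of $\hat\Sigma=n^{-1}XX^T$. We set $\hat\lambda_i=0$ for $i>n\wedge d$.

A *tier* is an index set $H=\{a,\dots,b\}$, of size $q=b-a+1$. Its eigenvalues need not be equal. Write
$$
\mathbb S_H=\operatorname{span}\{u_r:r\in H\},\qquad \theta_j=\operatorname{angle}\langle\hat u_j,\mathbb S_H\rangle,\quad j\in H .
$$
For $q=1$, $\theta_j$ is the angle between $\hat u_j$ and $\pm u_j$.

A random vector $A$ is *stochastically smaller* than $B$ if $Eh(A)\le Eh(B)$ for every bounded, coordinatewise nondecreasing $h$. The $\beta$-quantile of $Y$ is $\inf\{r:P(Y\le r)\ge\beta\}$. The symbol $\preceq$ denotes the positive semidefinite order.

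For $\nu\ge p$, let $\kappa_{p,\nu}$ be the ratio of the largest to the smallest eigenvalue of a Wishart matrix $W_p(\nu,I)$. When $p=2$, the variable $s=(\kappa-1)/(\kappa+1)$ has density proportional to $s(1-s^2)^{(\nu-3)/2}$. Hence
$$
P(\kappa_{2,\nu}>\rho)=\left(\frac{2\sqrt\rho}{1+\rho}\right)^{\nu-1},\qquad\rho\ge1. \tag{2.1}
$$

## 3. Finite-sample results

### 3.1. Ratios of sample eigenvalues

**Theorem 3.1.** *Under Assumption 2.1, the following hold for all $n$ and $d$.*

*(a) The vector $(\hat\lambda_i/\hat\lambda_{i+1})_{1\le i<n\wedge d}$ is stochastically nondecreasing in the vector $(\lambda_k/\lambda_{k+1})_{1\le k<d}$.*

*(b) Let $1\le a<b\le d$ and $a<n$. Then $(\hat\lambda_i/\hat\lambda_{i+1})_{a\le i<b\wedge n}$ is stochastically smaller than the vector of ratios of consecutive nonzero eigenvalues of*
$$
W_{b-a+1}\big(n-a+1,\ \operatorname{diag}(\lambda_a,\dots,\lambda_b)\big).
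$$
*The latter law is the limit as $\lambda_{a-1}/\lambda_a$ and $\lambda_b/\lambda_{b+1}$ tend to infinity.*

**Corollary 3.1.** *Let $T$ be a nondecreasing function of the ratios in (b). Consider the test of $\lambda_a=\dots=\lambda_b$ that rejects when $T$ exceeds its $(1-\alpha)$-quantile under $W_{b-a+1}(n-a+1,I)$. This test has level $\alpha$ for every $d$ and every nuisance spectrum, and its power is nondecreasing in every population ratio. Moreover, for $b\le n$ and any $\Sigma$,*
$$
P\left(\frac{\hat\lambda_a}{\hat\lambda_b}>\rho\,\frac{\lambda_a}{\lambda_b}\right)\le P(\kappa_{b-a+1,\,n-a+1}>\rho). \tag{3.1}
$$

**Remark 3.1.** The ratio of the arithmetic to the geometric mean of $\hat\lambda_a,\dots,\hat\lambda_{b\wedge n}$ is such a statistic. It underlies the tests of Bartlett, Lawley [13] and Anderson [2], so these tests now have an exact finite-sample calibration. By the last sentence of Theorem 3.1, the calibration cannot be improved. Taking $b=a+1$ and using (2.1) gives (1.1).

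The limit of infinitely dispersed eigenvalues was studied by Takemura and Sheena (2005) [23]. What is new here is that it is extremal. Johnstone (2001) [11] obtained a conservative test by interlacing, but for a single eigenvalue and a known noise level.

### 3.2. Confidence cones

Fix a tier $H$ with $b<n$, $b\le d$ and $q<d$. Fix also $j\in H$ and levels $\alpha,\delta\in(0,1)$. The bounds are constructed in three steps.

*Step 1.* For $1\le i\le n-q$, define $\rho_i$ by
$$
P(\kappa_{q+1,\,n-i+1}>\rho_i)=\delta_i:=\frac{\delta}{5(1+|i-a|)^2}.
$$
For $q=1$ this is explicit, by (2.1). For $1\le i\le n$ put
$$
[\mu_i^-,\mu_i^+]=
\begin{cases}
[\hat\lambda_i/\rho_i,\ \hat\lambda_i], & i<a,\\
[\hat\lambda_{i+q},\ \min(\hat\lambda_i,\rho_i\hat\lambda_{i+q})], & a\le i\le (n\wedge d)-q,\\
[0,\ \hat\lambda_i], & n-q<i\le d-q,\\
\{0\}, & i>d-q,
\end{cases}
$$
and
$$
I_i=\left[\frac{\mu_i^-}{\rho_a^2\hat\lambda_j},\ \frac{\rho_a^2\mu_i^+}{\hat\lambda_j}\right].
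$$

*Step 2.* If some $I_i$ contains $1$, set $r^-=0$ and $r^+=\infty$, and stop. Otherwise let $w_i^+,w_i^-$ and $f_i^+,f_i^-$ be the maxima and minima over $I_i$ of
$$
w(s)=\frac{s}{(1-s)^2},\qquad f(s)=\frac1{1-s}.
$$

*Step 3.* Let $G$ be an auxiliary $n\times q$ matrix with i.i.d. $N(0,1)$ entries. For $\mathbf w\in[0,\infty)^n$ and $\mathbf f\in\mathbb R^n$, let $R^+(\mathbf w,\mathbf f)$ and $R^-(\mathbf w,\mathbf f)$ be the supremum and the infimum over $\xi\ne0$ of
$$
\frac{\sum_i \mathbf w_i\,(G\xi)_i^2}{\big(\sum_i \mathbf f_i\,(G\xi)_i^2\big)_+}, \tag{3.2}
$$
where division by zero gives $\infty$. With the data held fixed, let $r^+$ be the $(1-\alpha)$-quantile of $R^+(w^+,f^-)$, and let $r^-$ be the $\alpha$-quantile of $R^-(w^-,f^+)$.

The numbers $r^\pm$ depend on the data only through the sample eigenvalues. For $q=1$ they are quantiles of a ratio of two weighted sums of $\chi_1^2$ variables.

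**Theorem 3.2.** *Under Assumption 2.1, for every $n$, $d$, $\Sigma$, $H$ and $j$ as above,*
$$
P(\tan^2\theta_j\le r^+)\ge1-\alpha-\delta,\qquad P(\tan^2\theta_j\ge r^-)\ge1-\alpha-\delta .
$$

**Remark 3.2.** For $q=1$, the double cone around $\hat u_j$ with half-angle $\arctan\sqrt{r^+}$ is a confidence set for $u_j$. For $q>1$, the sum $\sum_{j\in H}\sin^2\theta_j$ is the squared Frobenius $\sin\Theta$ distance between the sample and population subspaces. A union bound over $j$ therefore gives a confidence set for $\mathbb S_H$. A further union bound over tiers allows $H$ to be chosen after inspecting the scree plot.

**Remark 3.3.** The theorem holds for fixed $n$ and arbitrarily large $d$, where the angle has a random limit [22]. Coverage is kept in unfavorable cases by reporting the trivial cone. For $H=\{1\}$ this happens only if $\hat\lambda_1/\hat\lambda_2\le\rho_1^3$, where $\log\rho_1\approx\{8\log(5/\delta)/n\}^{1/2}$. We have not optimized this constant.

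## 4. Growing sample size asymptotics

We now show that the universal validity of Theorem 3.2 costs nothing to first order. Define the relative sample gap of the tier by
$$
\gamma=\min\{1-\hat\lambda_{b+1}/\hat\lambda_b,\ \ 1-\hat\lambda_a/\hat\lambda_{a-1}\},
$$
omitting the second term if $a=1$. Put $s_i=\hat\lambda_i/\hat\lambda_j$ for $i<a$ and $s_i=\hat\lambda_{i+q}/\hat\lambda_j$ for $a\le i\le n$. Let
$$
\hat n=\sum_{i=1}^n f(s_i),\qquad \hat r=\frac1{\hat n}\sum_{i=1}^n w(s_i),\qquad \omega=\frac{\max_i w(s_i)}{\sum_i w(s_i)} .
$$

**Theorem 4.1.** *Fix $H$, $j$ and $\alpha$. Let $n\to\infty$, with $d$, $\Sigma$ and $\delta\in(0,1/2]$ depending on $n$ in any way. Suppose that*
$$
n\gamma^2/\log(1/\delta)\to\infty\quad\text{in probability}. \tag{4.1}
$$

*(a) Let $q=1$, and let $t_\beta$ be the $\beta$-quantile, given the data, of $\hat n^{-1}\sum_i w(s_i)g_i^2$, with $g_i$ i.i.d. $N(0,1)$. Then $r^+/t_{1-\alpha}\to1$ and $r^-/t_\alpha\to1$ in probability. For every constant $c<1$,*
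$$
P(\tan^2\theta_j\le c\,r^+)\le1-\alpha+\delta+o(1). \tag{4.2}
$$
*If $\omega$ exceeds a positive constant with probability tending to one, then (4.2) also holds for $c=1$.*

*(b) For any $q$, if $\omega\to0$ in probability, then $r^-$, $r^+$ and $\tan^2\theta_j$ all equal $(1+o_P(1))\,\hat r$.*

Thus the cone cannot be narrowed by a constant factor without losing coverage. Condition (4.1) involves only the observed spectrum, and it holds whenever PCA is consistent.

**Proposition 4.1.** *Let $H=\{j\}$ be fixed and $n\to\infty$. If $\theta_j\to0$ in probability, then $n\gamma^2\to\infty$ in probability. Hence (4.1) holds for fixed $\delta$, and also for $\delta\to0$ slowly enough.*

**Remark 4.1.** In the tiered spike models of [22], let $H$ be the $k$th tier. Then $\gamma$ has a positive limit, and all but finitely many $s_i$ converge uniformly to $c_k/(1+c_k)$. Therefore $\omega\to0$, $\hat n/n\to1+c_k$ and $\hat r\to c_k$, so both bounds converge to the cone found there. Point estimators of the form $\hat r$ are known under random matrix assumptions [15, 16, 7].

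**Remark 4.2.** The results have three limitations. The data are Gaussian. Sharpness is proved for fixed tiers under (4.1), and otherwise we claim only validity. Finally, in case (b) the radius is correct to first order but the coverage may tend to one, so the second-order limit laws of [3, 9] are finer within their models.

## 5. Proofs

We first prove an ordering of the expected overlaps between sample and population eigenvectors, which gives Theorem 3.1. We then compare the sample with modified samples whose population eigenvalues are tied. This locates the spectrum that remains when a tier is deleted, and given that spectrum the angle has an explicit representation.

### 5.1. Ordering of the overlaps

**Lemma 5.1.** *Let $A$ and $B$ be $d\times d$ diagonal matrices with nonincreasing entries, and let $P$ be the projection onto the first $k$ coordinates. Let $O=[o_1,\dots,o_d]$ have density proportional to $\exp\{\frac12\operatorname{tr}(AOBO^T)\}$ with respect to Haar measure on the orthogonal group. Then $E(o_i^TPo_i)$ is nonincreasing in $i$.*

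*Proof.* By continuity we may assume that $A$ has distinct entries. Let $Y_t=A+W_t$, where $W_t$ is a symmetric matrix Brownian motion with variance $t$ off the diagonal and $2t$ on it.

We use the following standard facts ([1, Section 4.3], [5, Section 2]). The eigenvalues $y_1(t)>\dots>y_d(t)$ of $Y_t$ never collide. There are independent standard Brownian motions $B_{il}=B_{li}$ such that the eigenvalue path is a function of the $B_{ii}$ alone, and the eigenvectors satisfy
$$
do_i=\sum_{l\ne i}\frac{dB_{il}}{y_i-y_l}\,o_l-\frac12\sum_{l\ne i}c_{il}\,o_i\,dt,\qquad c_{il}=(y_i-y_l)^{-2}.
$$
Condition on the eigenvalue path, and let $\pi_i(t)$ be the conditional expectation of $o_i(t)^TPo_i(t)$. Itô's formula gives
$$
\pi_i'=\sum_{l\ne i}c_{il}(\pi_l-\pi_i),\qquad \pi_i(0)=\mathbf 1\{i\le k\}.
$$
This is the one-particle eigenvector moment flow of Bourgade and Yau [5].

The differences $D_i=\pi_i-\pi_{i+1}$ solve a linear system with continuous coefficients. For $s\ne i$, the coefficient of $D_s$ in $D_i'$ is
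$$
\sum_{l\le s}(c_{il}-c_{i+1,l})\quad\text{if }s<i,\qquad\quad \sum_{l>s}(c_{i+1,l}-c_{il})\quad\text{if }s>i .
$$
Both sums are nonnegative, because the $y_l$ are ordered. A linear system with nonnegative off-diagonal coefficients preserves the nonnegative orthant. Since $D(0)\ge0$, we get $D(1)\ge0$.

Averaging over paths shows that $E\{o_i(1)^TPo_i(1)\mid y(1)\}$ is nonincreasing in $i$. The density of $Y_1$ is proportional to $\exp\{-\frac14\operatorname{tr}(Y-A)^2\}$. So, given $y(1)$, the eigenvectors have the law in the lemma with $B=\operatorname{diag}(y(1))$, up to irrelevant signs. This proves the claim for almost every ordered $B$, and continuity gives it for all. ∎

### 5.2. Proof of Theorem 3.1 and Corollary 3.1

We work in the basis $u_1,\dots,u_d$, so that $\Sigma$ is diagonal. Write
$$
K=n^{-1}X^TX=\sum_{r=1}^d\lambda_rz_rz_r^T,\qquad z_r\ \text{i.i.d. } N(0,n^{-1}I_n).
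$$
Let $\ell_i(\cdot)$ denote the $i$th largest eigenvalue, so that $\ell_i(K)=\hat\lambda_i$ for $i\le n$.

(a) Complete the sample eigenvectors to an orthogonal matrix $\hat U$, choosing the signs and the basis of the null space uniformly at random. When $\Sigma=I$, $\hat U$ is Haar distributed and independent of $\hat\Lambda=\operatorname{diag}(\hat\lambda_1,\dots,\hat\lambda_d)$. For general $\Sigma$, the likelihood ratio shows that the conditional density of $\hat U$ given $\hat\Lambda$ is proportional to $\exp\{-\frac n2\operatorname{tr}(\Sigma^{-1}\hat U\hat\Lambda\hat U^T)\}$. Apply Lemma 5.1 with $A=-\Sigma^{-1}$ and $B=n\hat\Lambda$. Writing $p_i=\hat u_i^TP\hat u_i$, we obtain
$$
E(p_i-p_{i+1}\mid\hat\Lambda)\ge0 . \tag{5.1}
$$

Now multiply $\lambda_1,\dots,\lambda_k$ by $e^t$, $t\geq 0$. This increases $\lambda_k/\lambda_{k+1}$ and leaves the other population ratios unchanged. It is realized by replacing $\hat\Sigma$ with $e^{tP/2}\hat\Sigma e^{tP/2}$. For $i\le n\wedge d$, the function $\log\hat\lambda_i(t)$ is 1-Lipschitz in $t$. Its derivative is $p_i(t)$ whenever the eigenvalue is simple, which for each $t$ holds almost surely.

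Let $h$ be a bounded nondecreasing $C^1$ function of the log-ratios, with bounded derivatives. By Fubini's theorem and (5.1), applied to the covariance matrix at time $t$,
$$
\frac{d}{dt}Eh=\sum_{i<n\wedge d}E\big\{\partial_ih\cdot E(p_i-p_{i+1}\mid\hat\Lambda)\big\}\ge0
$$
for almost every $t$. Such functions $h$ determine the stochastic order. Raising the population ratios one at a time proves (a), since a common scale factor does not affect the sample ratios.

(b) For $t\ge1$ let
$$
K_t=t\sum_{r<a}\lambda_rz_rz_r^T+K_H+t^{-1}\sum_{r>b}\lambda_rz_rz_r^T,\qquad K_H=\sum_{r=a}^b\lambda_rz_rz_r^T .
$$
By (a), the eigenvalue ratios of $K$ are stochastically smaller than those of $K_t$. As $t\to\infty$, the top $a-1$ eigenvalues of $K_t$ diverge. The others converge to the eigenvalues of the compression of $K_H$ to $\{z_1,\dots,z_{a-1}\}^\perp$. This subspace has dimension $n-a+1$ and is independent of $z_a,\dots,z_b$. Hence, up to scale, the nonzero eigenvalues of the compression are those of the stated Wishart matrix. The stochastic order is preserved under weak limits, and (b) follows. ∎

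The statements about tests in Corollary 3.1 are immediate. Inequality (3.1) follows from (b), because the condition number of $\Lambda^{1/2}W\Lambda^{1/2}$ is at most the product of the condition numbers of $\Lambda$ and $W$.

### 5.3. Deleting a tier

Let $K_0=\sum_{r\notin H}\lambda_rz_rz_r^T$, with eigenvalues $\mu_1\ge\dots\ge\mu_n$. Let $z_r^*$, $r\in H$, be independent copies of the $z_r$, and define
$$
K^*=K_0+\sum_{r\in H}\lambda_rz_r^*z_r^{*T},\qquad\lambda^*=\ell_j(K^*).
$$

**Lemma 5.2.** *With probability at least $1-\delta$,*
$$
\mu_i\in[\mu_i^-,\mu_i^+]\ \text{ for all }i\le n,\qquad\text{and}\qquad \rho_a^{-1}\le\hat\lambda_j/\lambda^*\le\rho_a . \tag{5.2}
$$

*Proof.* We use two facts. The first is Weyl's interlacing inequality: if $E\succeq0$ has rank at most $p$, then
$$
\ell_{i+p}(M+E)\le\ell_i(M)\le\ell_i(M+E).
$$
The second is a case of (3.1). If $K'$ is the Gram matrix of a Gaussian sample whose ordered population eigenvalues are equal in positions $i,\dots,i+q$, with $i+q\le n$, then
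$$
P\{\ell_i(K')/\ell_{i+q}(K')>\rho_i\}\le\delta_i. \tag{5.3}
$$

Interlacing gives $\hat\lambda_{i+q}\le\mu_i\le\hat\lambda_i$. Also $\mu_i=0$ for $i>d-q$. Three kinds of bound remain.

*The case $a\le i\le(n\wedge d)-q$.* Put $K'=K_0+\lambda_{i+q}\sum_{r\in H}z_rz_r^T$. Since $i+q>b$, we have $K_0\preceq K'\preceq K$. Therefore
$$
\mu_i/\hat\lambda_{i+q}\le\ell_i(K')/\ell_{i+q}(K').
$$
The $i$th largest population eigenvalue outside $H$ is $\lambda_{i+q}$. So the population eigenvalues of $K'$ are equal in positions $i,\dots,i+q$, and (5.3) applies.

*The case $i<a$.* Put $K'=K_0+\lambda_i\sum_{r\in H}z_rz_r^T\succeq K$. Then $\hat\lambda_i\le\ell_i(K')$, and $\mu_i\ge\ell_{i+q}(K')$ by interlacing. Positions $i,\dots,i+q$ are again tied, so (5.3) bounds $\hat\lambda_i/\mu_i$.

*The ratio $\hat\lambda_j/\lambda^*$.* Put
$$
E_1=\lambda_j\sum_{r=j}^bz_rz_r^T,\qquad E_2=\lambda_j\sum_{r=a}^jz_r^*z_r^{*T},\qquad K'=K_0+E_1+E_2 .
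$$
The matrix $K$ is dominated by $K_0+E_1$ plus a positive semidefinite matrix of rank at most $j-a$. Hence
$$
\hat\lambda_j\le\ell_a(K_0+E_1)\le\ell_a(K').
$$
Next, $K^*\succeq K_0+E_2$, and $E_1$ has rank at most $b-j+1$. Hence
$$
\lambda^*\ge\ell_j(K_0+E_2)\ge\ell_{b+1}(K').
$$
The population eigenvalues of $K'$ equal $\lambda_j$ in positions $a,\dots,b+1=a+q$. So (5.3) gives $P(\hat\lambda_j/\lambda^*>\rho_a)\le\delta_a$. The same bound holds for the reciprocal, by symmetry.

The total failure probability is at most $\sum_i\delta_i+2\delta_a\le(\pi^2/3+1)\delta/5<\delta$. ∎

### 5.4. Proof of Theorem 3.2

Choose an orthonormal eigenbasis $V$ of $K_0$, measurably as a function of $K_0$. Put $G=\sqrt n\,V^T[z_a,\dots,z_b]$. This is a standard Gaussian matrix, independent of $(K_0,\lambda^*)$.

Let $\hat v$ be a unit eigenvector of $K$ for $\hat\lambda_j$, so that $\hat u_j=\pm X\hat v/(n\hat\lambda_j)^{1/2}$. Then
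$$
\hat\lambda_j\cos^2\theta_j=\hat v^TK_H\hat v,\qquad\hat\lambda_j\sin^2\theta_j=\hat v^TK_0\hat v .
$$
Suppose that $\hat\lambda_j$ is not one of the $\mu_i$. The eigenvalue equation reads $(\hat\lambda_j-K_0)\hat v=K_H\hat v$. So $K_H\hat v\ne0$, and thus $\cos\theta_j>0$.

The vector $K_H\hat v$ lies in the span of $z_a,\dots,z_b$. Hence $V^TK_H\hat v=G\xi$ for some $\xi\ne0$, and the coordinates of $V^T\hat v$ are $(G\xi)_i/(\hat\lambda_j-\mu_i)$. Substituting these gives
$$
\tan^2\theta_j=\frac{\sum_i w(\mu_i/\hat\lambda_j)\,(G\xi)_i^2}{\sum_i f(\mu_i/\hat\lambda_j)\,(G\xi)_i^2}, \tag{5.4}
$$
with a positive denominator.

The weights in (5.4) depend on $G$ through $\hat\lambda_j$. To remove this dependence, define
$$
I_i^*=\left[\frac{\mu_i}{\rho_a\lambda^*},\ \frac{\rho_a\mu_i}{\lambda^*}\right].
$$
These intervals are independent of $G$. Let $w^{*\pm}$, $f^{*\pm}$ and $r^{*\pm}$ be the result of applying Steps 2 and 3 to them. By independence, the event
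$$
\mathcal E=\big\{1\notin\textstyle\bigcup_iI_i^*,\ \ R^+(w^{*+},f^{*-})>r^{*+}\big\},
$$
with $R^+$ evaluated at the present $G$, has probability at most $\alpha$.

On the event (5.2) we have $\mu_i/\hat\lambda_j\in I_i^*\subset I_i$ for every $i$. If some $I_i$ contains 1, then $r^+=\infty$ and there is nothing to prove. Otherwise (5.4) applies. The expression (3.2) is nondecreasing in $\mathbf w$ and nonincreasing in $\mathbf f$, so
$$
\tan^2\theta_j\le R^+(w^{*+},f^{*-})\qquad\text{and}\qquad r^{*+}\le r^+ .
$$
Thus $\tan^2\theta_j>r^+$ can occur only if (5.2) fails or $\mathcal E$ occurs. This has probability at most $\delta+\alpha$.

For the lower bound, the same argument gives $\tan^2\theta_j\ge R^-(w^{*-},f^{*+})$ and $r^{*-}\ge r^-$, and the conclusion follows in the same way. ∎

Optimizing over a confidence set for nuisance quantities, as done here, is a device of Berger and Boos [4].

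### 5.5. Proof of Theorem 4.1

The numbers $r^\pm$ are functions of the sample spectrum. By passing to almost surely convergent subsequences, it suffices to study them along deterministic sequences of spectra that satisfy (4.1). Until the last two paragraphs, probabilities refer only to the auxiliary matrix $G$, whose rows we denote by $G_i^T$. Write $w_i=w(s_i)$, $f_i=f(s_i)$ and $M=\sum_iw_iG_iG_i^T$.

*The weights.* Fix an integer $L>q$. With probability at least $1-2e^{-t^2/2}$, the singular values of a $\nu\times p$ standard Gaussian matrix lie within $\sqrt p+t$ of $\sqrt\nu$ [24, Corollary 5.35]. Therefore
$$
\epsilon:=\max_{i<a+L}\log\rho_i=O\big(\{\log(1/\delta)/n\}^{1/2}\big)=o(\gamma).
$$
From Step 1,
$$
I_i\subset[s_ie^{-3\epsilon},\,s_ie^{3\epsilon}]\quad(i<a+L),\qquad I_i\subset[s_ie^{-2\epsilon},\,s_{i-q}e^{2\epsilon}]\quad(i\ge a+L).
$$
We have $s_i\le1-\gamma$ for $i\ge a$, and $1/s_i\le1-\gamma$ for $i<a$. So for large $n$ no $I_i$ contains 1.

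On $\{|\log s|\ge\gamma/2\}$, the derivatives of $\log w$ and $\log|f|$ with respect to $\log s$ are $O(1/\gamma)$. Hence $w_i^\pm=(1+o(1))w_i$ and $f_i^\pm=(1+o(1))f_i$ for $i<a+L$. Both functions are increasing on $[0,1)$. So for $h\in\{w,f\}$, uniformly in $i\ge a+L$,
$$
(1-o(1))h_i\le h_i^-\le h_i^+\le(1+o(1))(h_i+e_i),\qquad e_i=h_{i-q}-h_i\geq 0 .
$$
By telescoping, $\sum_{i\ge a+L}e_i\le q\,h_{a+L-q}$.

*The denominator.* For $i<a$ we have $|f_i|\le1/\gamma=o(\sqrt n)$. For $i\ge a$ we have $1\le f_i\le1/\gamma$. It follows that $\hat n\ge(1-o(1))n$ and $\sum_if_i^2=o(\hat n^2)$. For $h=f$ we also have $\sum_ie_i\le q/\gamma=o(\hat n)$. Chebyshev's and Markov's inequalities then give
$$
G^T\operatorname{diag}(f^\pm)G=\hat n\,(I_q+o_P(1)). \tag{5.5}
$$

*The numerator.* For $h=w$, the matrix $\sum_ie_iG_iG_i^T$ has expected trace at most $q^2w_{a+L-q}$. On the other hand,
$$
M\succeq w_{a+L-q}\sum_{i=a}^{a+L-q}G_iG_i^T,
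$$
and the last sum dominates $(L/2)I_q$ with probability tending to one as $L\to\infty$. Let $n\to\infty$ and then $L\to\infty$. For every $\eta>0$ we obtain, with probability tending to one,
$$
(1-\eta)M\preceq G^T\operatorname{diag}(w^\pm)G\preceq(1+\eta)M. \tag{5.6}
$$

*Part (a).* Let $q=1$. By (5.5) and (5.6), both $R^+(w^+,f^-)$ and $R^-(w^-,f^+)$ equal $(1+o_P(1))M/\hat n$. Order the normalized weights $w_i/\sum_lw_l$ decreasingly, and pass to a subsequence on which each of them converges. Then $M/\sum_iw_i$ converges in law to
$$
\omega_0+\sum_{i\ge1}\omega_ig_i^2,\qquad \omega_i\geq 0,\quad \sum_{i\ge0}\omega_i=1 .
$$
The quantile function of this limit is positive and continuous on $(0,1)$, and it is strictly increasing if $\omega_1>0$. This proves that $r^+/t_{1-\alpha}\to1$ and $r^-/t_\alpha\to1$.

Return now to the law of the data, and write $r^-(\beta)$ for the lower bound computed with $\beta$ in place of $\alpha$. For $c<1$, we have $c\,r^+<r^-(1-\alpha)$ with probability tending to one. By Theorem 3.2, $P\{\tan^2\theta_j<r^-(1-\alpha)\}\le1-\alpha+\delta$, and (4.2) follows. If $\omega$ is bounded below, strict monotonicity of the limiting quantile function gives $r^+<r^-(\beta)$ with probability tending to one, for each $\beta>1-\alpha$. Letting $\beta\downarrow1-\alpha$ proves the case $c=1$.

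*Part (b).* If $\omega\to0$, Chebyshev's inequality gives $M=(\sum_iw_i)(I_q+o_P(1))$. Together with (5.5) and (5.6), this yields $r^\pm/\hat r\to1$. The same holds for all fixed $\alpha$ and $\delta$, because (4.1) implies $n\gamma^2\to\infty$. Taking both small in Theorem 3.2 gives $\tan^2\theta_j/\hat r\to1$ in probability. ∎

### 5.6. Proof of Proposition 4.1

Here $q=1$, and almost surely $\hat\lambda_j$ differs from every $\mu_i$. Write (5.4) as $t=\tan^2\theta_j=N/F$, taking $\xi=1$ and $G=(g_1,\dots,g_n)^T$.

Since $f^2=f+w$, the Cauchy–Schwarz inequality gives $F^2\le\|G\|^2(F+N)$. Hence $F\le\|G\|^2(1+t)$, and so
$$
N\le\|G\|^2\,t(1+t).
$$
By interlacing, $\hat\lambda_{j+1}\le\mu_j<\hat\lambda_j<\mu_{j-1}\le\hat\lambda_{j-1}$. Also $w(1/s)=w(s)$, and $w$ is increasing on $[0,1)$. Therefore
$$
N\ge w(1-\gamma)\min(g_j^2,g_{j-1}^2),
$$
where the terms with index $j-1$ are omitted if $j=1$.

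If $t\to0$ in probability, these two bounds give $(1-\gamma)/(n\gamma^2)\to0$ in probability. This implies $n\gamma^2\to\infty$. ∎
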